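\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\def\t{{\cal T}}
\def\n{{\cal N}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\dimh{{\rm dim}_h}
\def\dimp{{\rm dim}_p}
\def\diml{\underline{\rm dim}\,}
\def\dimu{\overline{\rm dim}\,}
\def\supp{{\rm supp}\,}
\def\diam{{\rm diam}\,}
\def\proof{\noindent{\bf Proof.} }
\def\cq{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\un}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf UNIFORM DIMENSION RESULTS\\ FOR GENERAL L\'EVY TREES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Hausdorff and packing dimensions of the set of vertices of a L\'evy tree whose height lies in a given set $E$. The formulas hold for every critical or subcritical branching mechanism for which the tree is compact, and simultaneously for all sets $E$. In particular, the Hausdorff dimension of a L\'evy tree always equals its lower box counting dimension, and it is not determined by the lower and upper indices of the branching mechanism. This answers a question of Duquesne and Le Gall. We then obtain the Hausdorff and packing dimensions of the range of super-Brownian motion for every such branching mechanism with the compact support property. The second of these formulas disproves a conjecture of Duhalde and Duquesne.
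\end{abstract}

\section{Introduction.}

The purpose of this paper is to determine the fractal dimensions of L\'evy trees, and of arbitrary unions of their level sets, with no regularity assumption on the branching mechanism. We fix a function
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\pi(dr),$$
where $\alpha,\beta\geq0$ and $\int(r\wedge r^2)\pi(dr)<\infty$. Our only standing assumption is
\begin{equation}\label{grey}
F(\lambda):=\int_\lambda^\infty\frac{du}{\psi(u)}<\infty,\qquad\lambda>0,
\end{equation}
which is the condition for the $\psi$-L\'evy tree $(\t,d)$ to be compact. Let $\Theta$ be the $\sigma$-finite law of this tree and let $h(\t)$ be its height. Then $\Theta(h(\t)>a)=v(a)$, where $v$ is the inverse function of $F$. We write $|\sigma|$ for the distance from a vertex $\sigma$ to the root, and we set $\t(E)=\{\sigma\in\t:|\sigma|\in E\}$ and $\t(a)=\t(\{a\})$. The lower and upper indices of $\psi$ are
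$$\gamma=\liminf_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda}\ ,\qquad
\eta=\limsup_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda}.$$

Let us recall what is known. Suppose that $\gamma>1$, and that $E\subset(0,\infty)$ is a fixed compact set whose Hausdorff and upper box dimensions have a common value $d(E)$. Duquesne and Le Gall \cite[Theorem 5.5]{DLG} proved that, $\Theta$ a.e. on $\{h(\t)>\max E\}$,
\begin{equation}\label{old}
\dimh\t(E)=\diml\t(E)=d(E)+\frac1{\eta-1}\ ,\qquad \dimp\t(E)=\dimu\t(E)=d(E)+\frac1{\gamma-1}.
\end{equation}
In Section 5.3 of \cite{DLG} they give bounds for the case $1=\gamma<\eta$, and they ask for the value of $\dimh\t(E)$, or even of $\dimh\t$, in that case. Later results that are uniform in the level concern stable trees. For $\psi(\lambda)=c\lambda^\gamma$ with $1<\gamma<2$, Balan\c ca \cite{Bal} showed that the identity $\dimh\t(E)=\dimh E+1/(\gamma-1)$ holds simultaneously for all Borel sets $E\subset(0,h(\t))$, and that $\dimp\t(a)=1/(\gamma-1)$ for all $a\in(0,h(\t))$. For the Brownian tree, Duhalde \cite{Duh} identified the exact Hausdorff measure of all level sets at once.

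To describe our results, let $\n(A,\delta)$ be the minimal number of sets of diameter at most $\delta$ needed to cover $A$. For a nonempty bounded set $E\subset\R$, put
\begin{gather*}
\Delta_h(E)=\inf\Big\{s>0:\ \inf_{(I_i)}\sum_i|I_i|^s\,v(|I_i|)=0\Big\},\\
\underline\Delta(E)=\liminf_{\delta\to0}\frac{\log(\n(E,\delta)v(\delta))}{\log(1/\delta)}\ ,\qquad
\overline\Delta(E)=\limsup_{\delta\to0}\frac{\log(\n(E,\delta)v(\delta))}{\log(1/\delta)},\\
\Delta_p(E)=\inf\Big\{\sup_i\overline\Delta(E_i):\ E=\bigcup_{i\geq1}E_i\Big\}.
\end{gather*}
Here and below $(I_i)$ runs over all countable covers of $E$ by intervals with lengths in $(0,1]$, and $\inf\emptyset=\infty$. Our main result (Theorem \ref{main}) states that, $\Theta$ a.e., for {\it every} nonempty set $E\subset(0,h(\t))$, measurable or not,
$$\dimh\t(E)=\Delta_h(E)\ ,\qquad\dimp\t(E)=\Delta_p(E).$$
The box dimensions of $\t(E)$ are $\underline\Delta(E)$ and $\overline\Delta(E)$ as soon as the closure of $E$ lies in $(0,h(\t))$. In particular, for every $\psi$,
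$$\dimh\t=\diml\t=1+\liminf_{\delta\to0}\frac{\log v(\delta)}{\log(1/\delta)}\ ,\qquad\Theta\hbox{ a.e.}$$
The first formula in (\ref{old}) does not extend to $\gamma=1$: when $\gamma=1$ and $\eta\in(1,2)$ is given, $\dimh\t$ can take any value in $(\eta/(\eta-1),\infty]$ (Proposition \ref{example}).

We apply these results to the $\psi$-super-Brownian motion in $\R^k$. The Hausdorff dimension of its range over a time set $E$ was computed in \cite[Theorem 6.3]{DLG}, under the assumptions of (\ref{old}). Theorem \ref{superH} gives this dimension for every compact $E$ and every $\psi$ with the compact support property. The answer need not be the minimum of $k$ and $2\dimh\t(E)$. Duhalde and Duquesne \cite{DD} proved that the total range has packing dimension $2\gamma/(\gamma-1)$ for large $k$, under a regularity assumption on $\psi$. They conjectured that this dimension is $k\wedge\frac{2\gamma}{\gamma-1}$ whenever $\gamma>1$ (Comment 1.3 in the arXiv version of \cite{DD}). Theorem \ref{superP} gives the packing dimension in general, and it shows that the conjecture fails, for one and the same $\psi$, in all dimensions $k\geq7$.

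The lower bounds in \cite{DLG} come from the local time measures. We use other measures, which we obtain from a percolation on the subtrees of $\t$. The use of percolation to bound dimensions from below goes back to Hawkes \cite{Haw} and Lyons \cite{Ly}. The new point is a choice of scales, adapted to $\psi$, for which the percolation survives up to all levels simultaneously. The passage from level sets to $\t(E)$ relies on classical ideas: Marstrand's slicing argument, weighted covers, and Baire's theorem (see \cite{Fal,Mat}). For super-Brownian motion we tilt our measures by a Gaussian multiplicative chaos in the sense of Kahane \cite{Kah}.

Section 2 collects the facts that we need about $\psi$ and $\t$. Section 3 contains two uniform estimates on level sets, from which the dimension formulas are derived in Section 4. Super-Brownian motion is treated in Section 5.

\section{Preliminaries}

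The letters $c,C$ denote positive finite constants which may change from line to line. In almost sure statements they may be random. We use the characterization $\dimp A=\inf\{\sup_i\dimu A_i:A\subset\bigcup_{i\geq1}A_i\}$, in which the sets $A_i$ may be taken closed.

\subsection{The branching mechanism}

The function $\wt\psi(\lambda)=\psi(\lambda)/\lambda$ is positive, increasing and concave on $(0,\infty)$. Hence $\psi(\lambda)/\lambda^2$ is nonincreasing, and it follows that $F(\lambda)\geq1/\wt\psi(\lambda)$. Since $v'=-\psi(v)$, we get
\begin{equation}\label{logv}
-\frac d{dt}\log v(t)=\wt\psi(v(t))\geq\frac1t\ ,\qquad\hbox{and so}\quad v(t)\geq\frac{v(1)}t\quad\hbox{for }t\leq1.
\end{equation}
Let $u_t(\lambda)$ solve $\partial_tu_t=-\psi(u_t)$ with $u_0=\lambda$. As $u_t(\lambda)\leq\lambda$, we have
\begin{equation}\label{ulow}
u_t(\lambda)\geq\lambda\exp(-t\,\wt\psi(\lambda)).
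\end{equation}
Let $\chi_-$ and $\chi_+$ be the lower and upper limits of $\log v(\delta)/\log(1/\delta)$ as $\delta\to0$. Equivalently, they are those of $\log\lambda/\log(1/F(\lambda))$ as $\lambda\to\infty$. By convention $1/0=\infty$.

\begin{lemma}\label{indices}
We have $\chi_+=1/(\gamma-1)$ and $\chi_-\geq1/(\eta-1)$. If $\gamma>1$, then $\chi_-=1/(\eta-1)$ and $1\leq F(\lambda)\wt\psi(\lambda)\leq C\log\lambda$ for large $\lambda$.
\end{lemma}

\proof The lower bounds follow from $F\geq1/\wt\psi$. If $\gamma>1$, there is an $N$ such that $F(\lambda^N)\leq1/\lambda$ for large $\lambda$. Then $F(\lambda)\leq N\log\lambda/\wt\psi(\lambda)+1/\lambda\leq C\log\lambda/\wt\psi(\lambda)$, which gives the upper bounds. \cq

\subsection{The L\'evy tree}

We realize $\t$ as the tree coded by the height process, so that its vertices are visited in a definite order, the contour order. The {\it subtrees originating from level $a$} are the closures of the connected components of $\t((a,\infty))$. Each of them is rooted at a vertex of $\t(a)$. Let $\ell^a$ be the local time measure, which is carried by $\t(a)$, and let $L_a$ be its total mass. The following facts are taken from Sections 3.2, 4.2 and 4.3 of \cite{DLG}.

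\begin{description}
\item{(T1)} For $a>0$, we have $\Theta(1-e^{-\lambda L_a})=u_a(\lambda)$.
\item{(T2)} (Branching property.) Let $a>0$, and let $\t^{(i)}$ be the subtrees originating from level $a$, with roots $\sigma_i$. Under $\Theta(\cdot\mid h(\t)>a)$ and given $\t([0,a])$, the point measure $\sum_i\delta_{(\sigma_i,\t^{(i)})}$ is Poisson with intensity $\ell^a\otimes\Theta$. For $b>a$, the measure $\ell^b$ is a.e. the sum of the local times of the $\t^{(i)}$ at level $b-a$.
\item{(T3)} The process $(L_a)_{a\geq0}$ is c\`adl\`ag, and it is positive exactly on $(0,h(\t))$. Under $\Theta(\cdot\mid h(\t)>\delta)$, the process $(L_{\delta+t})_{t\geq0}$ is a continuous-state branching process with mechanism $\psi$.
\item{(T4)} The set ${\cal X}$ of local maxima of $\sigma\mapsto|\sigma|$ is countable, and $\Theta$ a.e., $\supp\ell^a=\t(a)\setminus{\cal X}$ for all $a\in(0,h(\t)]$. The leaves are dense in $\t$.
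\end{description}
The branching process in (T3) is a nonnegative supermartingale, so it stays at $0$ once it or its left limit has vanished. Therefore, $\Theta$ a.e., $L$ is bounded, and it is bounded away from $0$ on compact subsets of $(0,h(\t))$.

\section{Uniform estimates for level sets}

\subsection{Covering numbers}

\begin{lemma}\label{cover}
$\Theta$ a.e., there is a constant $C$ such that $\n(\t(I),8r)\leq Cv(r)$ for every interval $I$ of length $r\in(0,1]$.
\end{lemma}

\proof Let $\delta=2^{-n}$ with $n\geq0$. For $j\geq1$, let $Z_{n,j}$ be the number of subtrees originating from level $j\delta$ with height greater than $\delta$. By (T2), it is conditionally Poisson with mean $v(\delta)L_{j\delta}$. A Poisson variable with mean at most $x$ exceeds $ex$ with probability at most $e^{-x}$. Thus, for every integer $K\geq1$,
$$\sum_{n\geq0}\sum_{j=1}^{K2^n}\Theta\big(L_{j2^{-n}}\leq K,\ Z_{n,j}>eKv(2^{-n})\big)\leq\sum_{n\geq0}K2^nv(2^{-n})e^{-Kv(2^{-n})},$$
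which is finite by (\ref{logv}). We apply the Borel--Cantelli lemma and then take $K>h(\t)\vee\sup L$. This gives $Z_{n,j}\leq Cv(2^{-n})$ for all $n,j$.

The set $\t(((j+1)\delta,(j+2)\delta])$ is covered by $Z_{n,j}$ sets of diameter at most $4\delta$, and $\t([0,2\delta])$ has diameter at most $4\delta$. If $\delta\in[r,2r)$, then $\t(I)$ meets at most two of these sets, and $v(\delta)\leq v(r)$. \cq

\subsection{Percolation and Frostman measures}

The next proposition is the main step of the paper. For $\theta\in(0,1/6)$, set
$$g_\theta(r)=v(r/\theta)^{-(1-3\theta)}\quad\hbox{for }r>0,\qquad g_\theta(0)=0.$$

\begin{proposition}\label{key}
Let $\theta\in(0,1/6)$. The following holds $\Theta$ a.e. For every compact interval $J\subset(0,h(\t))$, there are a constant $C$ and a measurable family $(\mu^a)_{a\in J}$ of probability measures such that $\mu^a$ is carried by $\t(a)$ and
$$\mu^a(U)\leq C\,g_\theta(\diam U)$$
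for every $a\in J$ and every closed set $U\subset\t$.
\end{proposition}

\proof It is enough to treat a fixed interval $J=[b,b']$ with $b>0$, on the event $\{h(\t)>b'\}$.

\smallskip
\noindent{\it Step 1. The scales.} For $n\geq1$, set
$$s_n=\frac\theta{3\wt\psi(e^n)}\ ,\qquad t_n=\sum_{j\geq n}s_j.$$
The sequence $(s_n)$ decreases and $s_n\geq ce^{-n}$. Since $F(e^n)=\int_n^\infty dx/\wt\psi(e^x)$, we have
\begin{equation}\label{tn}
\tfrac\theta3F(e^n)\leq t_n\leq\tfrac\theta3F(e^{n-1}).
\end{equation}
We only consider $n\geq m_0$, where $3t_{m_0}<b/2$. For $a\in J$, let $a_n$ be the largest multiple of $s_n$ that does not exceed $a-2t_n$. Then $a_n>b/2$, $a_n\to a$, and
\begin{equation}\label{steps}
0<2s_n-s_{n+1}<a_{n+1}-a_n<3s_n.
\end{equation}

\noindent{\it Step 2. The percolation.} Put $p=e^{-(1-3\theta)}$. For each $n$, attach an {\it $n$-mark} to every subtree originating from a level that is a positive multiple of $s_n$. Given $\t$, all marks are independent and each is open with probability $p$. We write $P_\t$ for their conditional law and $\overline\Theta$ for the joint measure of the tree and the marks. A vertex $\sigma$ with $|\sigma|>a_n$ is called {\it $(a,n)$-open} if the subtree originating from level $a_n$ that contains $\sigma$ has an open $n$-mark. For $n\geq m\geq m_0$, set
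$$S^m_n(a)=\{\sigma\in\t(a_n):\sigma\hbox{ is $(a,j)$-open for }m\leq j<n\}\ ,\qquad Y^m_n(a)=\ell^{a_n}(S^m_n(a)).$$
In particular $Y^m_m(a)=L_{a_m}$.

Fix $a,m,n$ and drop $a$ and $m$ from the notation. The conditional law of $S_n$ given $\t$ depends only on $\t([0,a_n])$. So the branching property at level $a_n$ remains valid when we also condition on $S_n$. Now $Y_{n+1}$ is the sum of the total local times at level $a_{n+1}-a_n$ of those subtrees originating from level $a_n$ that are rooted in $S_n$ and have an open $n$-mark. By (T1) and (T2), on $\{h(\t)>a_n\}$,
$$\overline\Theta\big(e^{-\lambda Y_{n+1}}\,\big|\,\t([0,a_n]),S_n\big)=\exp\big(-p\,Y_n\,u_{a_{n+1}-a_n}(\lambda)\big).$$
We take $\lambda=e^n$. By (\ref{ulow}) and (\ref{steps}), $u_{a_{n+1}-a_n}(e^n)\geq e^{n-\theta}$. With $y_n=e^{-(1-\theta)n}$, Markov's inequality gives
\begin{equation}\label{dev}
\overline\Theta(Y_n\geq y_n,\ Y_{n+1}<y_{n+1})\leq v(b/2)\exp\big(e^ny_{n+1}-pe^{n-\theta}y_n\big)=v(b/2)\exp(-c_\theta e^{\theta n}),
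\end{equation}
where $c_\theta=e^{-(1-2\theta)}-e^{-(1-\theta)}>0$.

\smallskip
\noindent{\it Step 3. Survival up to all levels.} The event in (\ref{dev}) depends on $a$ only through the vector $(a_m,\dots,a_{n+1})$. Each $a_j$ is a nondecreasing function of $a\in J$ with at most $b'/s_j$ values. Hence this vector takes at most $1+\sum_{j\leq n+1}b'/s_j\leq Ce^n$ values. Let $B_m$ be the event that $Y^m_n(a)\geq y_n$ and $Y^m_{n+1}(a)<y_{n+1}$ for some $n\geq m$ and some $a\in J$. Then
$$\sum_m\overline\Theta(B_m)\leq C\sum_m\sum_{n\geq m}e^n\exp(-c_\theta e^{\theta n})<\infty,$$
and so $P_\t(B_m)\to0$, $\Theta$ a.e. Thus for a.e. tree with $h(\t)>b'$ we can choose $m$ such that
$$P_\t(B_m)\leq\tfrac12\qquad\hbox{and}\qquad y_m\leq\inf_{[b/2,b']}L.$$
From now on $\t$ and $m$ are fixed. Outside $B_m$, induction shows that $Y^m_n(a)\geq y_n>0$ for all $n\geq m$ and all $a\in J$. Let
$$K^a=\{\sigma\in\t(a):\sigma\hbox{ is $(a,n)$-open for all }n\geq m\}.$$
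Outside $B_m$, this compact set is nonempty for every $a\in J$. Indeed, choose $\sigma_n\in S^m_n(a)$ for each $n$, and let $\sigma$ be an accumulation point of $(\sigma_n)$. Then $|\sigma|=a$. For each $j\geq m$, the component of $\t((a_j,\infty))$ containing $\sigma$ is an open set, so it contains $\sigma_n$ for some $n>j$. Hence $\sigma$ is $(a,j)$-open.

\smallskip
\noindent{\it Step 4. The measures.} Let $\sigma^a$ be the first point of $K^a$ in the contour order. It is the limit as $N\to\infty$ of the first point of $\t(a)$ that is $(a,n)$-open for $m\leq n\leq N$, so it is a measurable function of $a$ and of the marks. We let $\mu^a$ be the law of $\sigma^a$ under $P_\t(\cdot\mid B_m^c)$.

Let $U$ be closed, with diameter $r>0$. Any two points of $U\cap\t(a)$ have a common ancestor at a level at least $a-r/2$. If $e^n\leq v(r/\theta)$, then (\ref{tn}) gives $4t_n>\theta F(e^n)\geq r$, whence $a_n<a-r/2$. For such an $n$, the set $U\cap\t(a)$ lies in a single component of $\t((a_n,\infty))$, and it can meet $K^a$ only if the corresponding $n$-mark is open. There are at least $\log v(r/\theta)-m$ such integers $n\geq m$. Therefore
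$$\mu^a(U)\leq2P_\t(K^a\cap U\neq\emptyset)\leq2p^{\log v(r/\theta)-m}=2p^{-m}g_\theta(r).$$
If $r=0$, the same argument applies to every $n\geq m$ and gives $\mu^a(U)=0$. \cq

\section{Fractal dimensions of subsets of $\t$}

\subsection{The uniform formulas}

\begin{theorem}\label{main}
The following holds $\Theta$ a.e. For every nonempty set $E\subset(0,h(\t))$,
$$\dimh\t(E)=\Delta_h(E)\qquad\hbox{and}\qquad\dimp\t(E)=\Delta_p(E).$$
If in addition the closure of $E$ is contained in $(0,h(\t))$, then
$$\diml\t(E)=\underline\Delta(E)\qquad\hbox{and}\qquad\dimu\t(E)=\overline\Delta(E).$$
\end{theorem}

\proof By (T2) we may assume that the conclusions of Lemma \ref{cover} and Proposition \ref{key}, for all rational $\theta$, hold for $\t$ and for each of the countably many subtrees originating from a positive rational level. We also assume (T4). The rest of the proof is deterministic.

\smallskip
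\noindent{\it Upper bounds.} Lemma \ref{cover} gives $\n(\t(E),8\delta)\leq C\n(E,\delta)v(\delta)$. This yields the upper bounds for the box dimensions and, after splitting $E$, for the packing dimension. The same lemma turns a cover $(I_i)$ of $E$ into a cover $(U_j)$ of $\t(E)$ with $\sum_j(\diam U_j)^s\leq C8^s\sum_i|I_i|^sv(|I_i|)$. Hence $\dimh\t(E)\leq\Delta_h(E)$.

\smallskip
\noindent{\it Lower bounds for the box dimensions.} Suppose that $E$ lies in a compact interval $J\subset(0,h(\t))$. We prove slightly more than is stated:
\begin{equation}\label{box}
\hbox{if $\t(E)\setminus A$ is countable, then }\quad\diml A\geq\underline\Delta(E)\quad\hbox{and}\quad\dimu A\geq\overline\Delta(E).
\end{equation}
Cover $A$ by closed sets of diameter at most $\delta$. Since $\mu^a$ has no atoms, at least $c/g_\theta(\delta)$ of these sets meet $\t(a)$, for each $a\in E$. A maximal subset of $E$ with mutual distances greater than $\delta$ has at least $\n(E,2\delta)$ elements. No set of the cover meets two of the corresponding level sets. Thus
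$$\n(A,\delta)\geq c\,\n(E,2\delta)\,v(\delta/\theta)^{1-3\theta}\geq c\,\big(\n(E,\delta/\theta)\,v(\delta/\theta)\big)^{1-3\theta},$$
and (\ref{box}) follows by letting $\theta\to0$.

\smallskip
\noindent{\it Lower bound for the Hausdorff dimension.} Both $\Delta_h$ and $\dimh$ are countably stable, so we may again assume that $E\subset J$. Let $s>\dimh\t(E)$ and let $\eps>0$ be small. Cover $\t(E)$ by closed sets $U_i$ with $\diam U_i\leq r_i$, where the $r_i$ are negative powers of $2$ and $\sum r_i^s\leq\eps$. The levels of the points of $U_i$ lie in at most two half-open dyadic intervals of length $r_i$. Listing each $U_i$ twice, we obtain pairs $(U_i,I_i)$, where $I_i$ is a half-open dyadic interval of length $r_i$, such that $\sum r_i^s\leq2\eps$ and
$$\t(a)\subset\bigcup_{i:\,a\in I_i}U_i\qquad\hbox{for every }a\in E.$$
Put $c_i=Cg_\theta(r_i)$, with the constant $C$ of Proposition \ref{key}. Applying $\mu^a$, we get $\sum_{i:\,a\in I_i}c_i\geq1$ for every $a\in E$.

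We extract an ordinary cover from this weighted one. Order the indices so that $(r_i)$ is nonincreasing, and for $x\in(0,1)$ set
$$w_i=\sum_{j\leq i:\ I_j\supset I_i}c_j\ ,\qquad{\cal C}_x=\{i:w_i-c_i\leq x<w_i\}.$$
For $a\in E$, the numbers $w_i$ with $a\in I_i$ are the successive partial sums of the series $\sum_{j:\,a\in I_j}c_j$. Hence the intervals $I_i$, $i\in{\cal C}_x$, cover $E$. Moreover
$$\int_0^1dx\sum_{i\in{\cal C}_x}\frac{r_i^s}{g_\theta(r_i)}\leq\sum_ic_i\,\frac{r_i^s}{g_\theta(r_i)}\leq2C\eps.$$
So for some $x$ we have $\sum_{i\in{\cal C}_x}r_i^s\,v(r_i/\theta)^{1-3\theta}\leq2C\eps$. When $2C\eps\leq1$, each term is at most $1$, and does not increase when it is raised to the power $1/(1-3\theta)$. Thus
$$\sum_{i\in{\cal C}_x}r_i^{s/(1-3\theta)}\,v(r_i/\theta)\leq2C\eps.$$
We enlarge each interval by the factor $1/\theta$ and let $\eps\to0$. This gives $\Delta_h(E)\leq s/(1-3\theta)$, and it remains to let $\theta\to0$.

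\smallskip
\noindent{\it Lower bound for the packing dimension.} Let $(A_i)$ be a countable cover of $\t(E)$ by closed sets, and let $a\in E$. The set $\t(a)\setminus{\cal X}=\supp\ell^a$ is compact and nonempty. By Baire's theorem, some $A_i$ contains all points of this set within some distance $\eps>0$ of one of its points $\sigma$. Choose a positive rational $q\in(a-\eps/2,a)$, and let $\t'$ be the subtree originating from level $q$ that contains $\sigma$. Then
\begin{equation}\label{baire}
\t'\cap\t(a)\subset A_i\cup{\cal X}.
\end{equation}
Since $\sigma\notin{\cal X}$, we also have $a-q<h(\t')$.

It follows that $E$ is the union of the countably many sets
$$E(i,q,\t',n)=\{a\in E:\ 1/n\leq a-q\leq h(\t')-1/n\hbox{ and (\ref{baire}) holds}\}.$$
The functional $\overline\Delta$ is translation invariant. By (\ref{box}) applied to the tree $\t'$, each nonempty set in this family satisfies $\overline\Delta(E(i,q,\t',n))\leq\dimu A_i$. Hence $\Delta_p(E)\leq\sup_i\dimu A_i$, which completes the proof. \cq

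\begin{corollary}\label{cor}
The following holds $\Theta$ a.e.
\begin{description}
\item{\rm(i)} If $E\subset(0,h(\t))$ is nonempty, and if either $\dimh E=\dimp E$ or $\gamma=\eta$, then
$$\dimh\t(E)=\dimh E+\chi_-\ ,\qquad\dimp\t(E)=\dimp E+\frac1{\gamma-1}.$$
\item{\rm(ii)} $\dimh\t=\diml\t=1+\chi_-$ and $\dimp\t=\dimu\t=\gamma/(\gamma-1)$.
\item{\rm(iii)} For every $a\in(0,h(\t))$, $\dimh\t(a)=\diml\t(a)=\chi_-$ and $\dimp\t(a)=\dimu\t(a)=1/(\gamma-1)$.
\end{description}
\end{corollary}

\proof Comparing $v$ with powers gives $\dimh E+\chi_-\leq\Delta_h(E)\leq\dimh E+\chi_+$, and also
$$\Delta_h(E)\leq\underline\Delta(E)\leq\dimu E+\chi_-\ ,\qquad(\diml E+\chi_+)\vee(\dimu E+\chi_-)\leq\overline\Delta(E)\leq\dimu E+\chi_+.$$
Applying the last display to the pieces of a countable decomposition of $E$, we get
$$\Delta_h(E)\leq\dimp E+\chi_-\ ,\qquad(\dimh E+\chi_+)\vee(\dimp E+\chi_-)\leq\Delta_p(E)\leq\dimp E+\chi_+.$$
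By Lemma \ref{indices}, $\chi_+=1/(\gamma-1)$, and $\chi_-=\chi_+$ if $\gamma=\eta$. This proves (i) and (iii). For (ii), take $E=(0,h(\t))$ in (i), and use the bound $\n(\t,8\delta)\leq Cv(\delta)/\delta$ from Lemma \ref{cover}. \cq

\subsection{The case $\gamma=1$}\label{exsec}

Let $\eta\in(1,2)$, and let $(\lambda_n)$ satisfy $\lambda_1\geq2$ and $\lambda_{n+1}\geq\lambda_n^2$. Consider the branching mechanism with
\begin{equation}\label{family}
\alpha=\beta=0\ ,\qquad\pi=\sum_{n\geq1}\lambda_n^\eta\,\delta_{1/\lambda_n}.
\end{equation}
Since $e^{-x}-1+x\asymp x\wedge x^2$, we have
\begin{equation}\label{shape}
\wt\psi(u)\asymp\sum_j\lambda_j^{\eta-1}\Big(1\wedge\frac u{\lambda_j}\Big)\asymp\lambda_n^{\eta-1}+u\,\lambda_{n+1}^{\eta-2}\qquad\hbox{for }u\in[\lambda_n,\lambda_{n+1}].
\end{equation}
In particular the upper index of $\psi$ is $\eta$.

\begin{proposition}\label{example}
For every $\eta\in(1,2)$ and every $D\in(\eta/(\eta-1),\infty]$, there is a branching mechanism satisfying (\ref{grey}), with lower index $1$ and upper index $\eta$, such that $\dimh\t=D$, $\Theta$ a.e.
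\end{proposition}

\proof Let $\xi\in[0,\eta-1)$. Take $\lambda_1$ large and define
$$\eps_n=\frac{\lambda_n^{-\xi}}{\log\lambda_n}\ ,\qquad\log\lambda_{n+1}=\eps_n\lambda_n^{\eta-1}.$$
Then $\lambda_n=\lambda_{n+1}^{o(1)}$. By (\ref{shape}), $\wt\psi(\lambda_{n+1}^{2-\eta})\asymp\lambda_n^{\eta-1}$, so that $\gamma=1$. Also $\int_{\lambda_n}^{\lambda_{n+1}}du/\psi(u)\asymp\eps_n$. Hence (\ref{grey}) holds and $F(\lambda_n)\asymp\eps_n$. Integrating (\ref{shape}) once more, we find
$$F(\lambda)\asymp\lambda_n^{1-\eta}\log\Big(1+\frac{\lambda_n^{\eta-1}\lambda_{n+1}^{2-\eta}}\lambda\Big)+\eps_{n+1}\qquad\hbox{for }\lambda=\lambda_{n+1}^y\in[\lambda_n,\lambda_{n+1}].$$
If $y\leq(2-\eta)/2$, this gives $F(\lambda)\asymp\eps_n\geq\lambda^{-\xi-o(1)}$. Otherwise it gives, uniformly in $y$,
$$\frac{\log(1/F(\lambda))}{\log\lambda}=\frac{(y-2+\eta)_+\wedge\xi}y+o(1).$$
The maximum of the last fraction is $\xi/(2-\eta+\xi)\geq\xi$, and it is attained at $y=2-\eta+\xi<1$. Therefore $\chi_-=1+(2-\eta)/\xi$, and $\dimh\t=2+(2-\eta)/\xi$ by Corollary \ref{cor}. This quantity takes every value in $(\eta/(\eta-1),\infty]$ as $\xi$ varies. \cq

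\section{Applications to super-Brownian motion}

\subsection{Statement of the results}

In this section we assume that
\begin{equation}\label{sheu}
\int_1^\infty\frac{du}{\sqrt{u\psi(u)}}<\infty.
\end{equation}
Since $\int_0^u\psi\asymp u\psi(u)$, this is Sheu's necessary and sufficient condition \cite{Sheu} for the compact support property. We set
$$q(x)=\sqrt{\wt\psi(v(x))}\ ,\qquad\omega(t)=\int_0^tq(x)\,dx=\int_{v(t)}^\infty\frac{du}{\sqrt{u\psi(u)}}.$$
The function $q$ decreases, so $\omega$ is concave. By (\ref{logv}),
\begin{equation}\label{qprop}
\int_x^tq(y)^2\,dy=\log\frac{v(x)}{v(t)}\qquad\hbox{and}\qquad\omega(t)\geq2\sqrt t.
\end{equation}
If $\gamma>1$, the argument of Lemma \ref{indices} gives $\omega(F(\lambda))\leq C\wt\psi(\lambda)^{-1/2}\log\lambda$ for large $\lambda$. In that case $\omega(t)=t^{1/2+o(1)}$.

Given $\t$, let $(W_\sigma)_{\sigma\in\t}$ be Brownian motion in $\R^k$ indexed by $\t$ and started at $0$. This is the centered Gaussian process with covariance $|\sigma\wedge\tau|\,{\rm Id}$, where $\sigma\wedge\tau$ is the most recent common ancestor of $\sigma$ and $\tau$. Let $Q$ be its conditional law, and let $\N_0$ be the joint measure of $(\t,W)$.

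\begin{lemma}\label{modulus}
For $\Theta$ a.e. $\t$, the process $W$ has a continuous version, and $Q$ a.s. there is a constant $C$ such that
$$\sup_{d(\sigma,\tau)\leq8t}|W_\sigma-W_\tau|\leq C\,\omega(t)\sqrt{\log(2+v(t))}\qquad\hbox{for all }t\in(0,1].$$
\end{lemma}

\proof The canonical metric of each coordinate of $W$ is $\sqrt d$. Dudley's theorem (see \cite[Theorem 1.3.5]{AT}) states that, if the entropy integral converges, there is a continuous version for which the above supremum is at most $C\int_0^{\sqrt{8t}}(\log\n(\t,\eps^2))^{1/2}d\eps$ for all small $t$. By Lemma \ref{cover} and (\ref{logv}), $\n(\t,8x)\leq Cv(x)^2$ for $x\leq1$. It is thus enough to bound $\int_0^t(\log v(x)/x)^{1/2}dx$ for small $t$.

Let $b_y$ be the length of the interval $\{x\in(0,t):q(x)>y\}$, so that $q=\int_0^\infty\un_{(0,b_y)}dy$ on $(0,t)$. By (\ref{qprop}) and Minkowski's inequality,
$$\sqrt{\log v(x)}\leq\sqrt{\log v(t)}+\int_0^\infty\sqrt{(b_y-x)_+}\,dy.$$
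Now $\int_0^b\sqrt{(b-x)/x}\,dx\leq2b$ and $\int_0^\infty b_y\,dy=\omega(t)$. Hence
$$\int_0^t\sqrt{\frac{\log v(x)}x}\,dx\leq2\sqrt{t\log v(t)}+2\omega(t),$$
and we conclude with (\ref{qprop}). \cq

Let ${\cal Z}_a$ be the image of $\ell^a$ under $W$. For a compact set $E\subset(0,\infty)$, let $R_E$ be the closure of $\bigcup_{a\in E}\supp{\cal Z}_a$. By (T4), $R_E$ and $W(\t(E))$ differ by a countable set. We also set $R=W(\t)$. The $\psi$-super-Brownian motion $Z$ started from a finite measure $\mu\neq0$ is a Poisson sum of translated copies of ${\cal Z}$ \cite[Proposition 6.1]{DLG}. Its total range is $\bigcup_{\eps>0}\overline{\bigcup_{a\geq\eps}\supp Z_a}$. Up to a countable set, this is a countable union of copies of $R$, so it has the same Hausdorff and packing dimensions as $R$.

\begin{theorem}\label{superH}
Assume (\ref{sheu}). Let $E\subset(0,\infty)$ be compact and nonempty, and set
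$$\Delta_\omega(E)=\inf\Big\{s>0:\ \inf_{(I_i)}\sum_iv(|I_i|)\,\omega(|I_i|)^s=0\Big\}.$$
Then $\dimh R_E=k\wedge\Delta_\omega(E)$, $\N_0$ a.e. on $\{h(\t)>\max E\}$.
\end{theorem}

When $\gamma>1$ we have $\Delta_\omega(E)=2\Delta_h(E)$. In general, applying the theorem to all rational intervals gives
$$\dimh R=k\wedge\liminf_{t\to0}\frac{\log(v(t)/t)}{\log(1/\omega(t))}\ ,\qquad\N_0\hbox{ a.e.}$$

\begin{theorem}\label{superP}
Assume (\ref{sheu}). Then, $\N_0$ a.e.,
$$\dimp R=\dimu R=\limsup_{r\to0}\frac{\log\Phi(r)}{\log(1/r)}\ ,\qquad\hbox{where}\quad\Phi(r)=\inf_{0<t\leq1}\frac{v(t)}t\Big(1\vee\frac{\omega(t)}r\Big)^k.$$
\end{theorem}

\subsection{Tilted measures}

Typical increments of $W$ at distance $t$ are of order $\sqrt t$, which may be much smaller than $\omega(t)$. The following lemma produces measures that see the scale $\omega(t)$. For a finite measure $M$ on $\t$, we put
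$${\cal E}_M(r)=M\otimes M\big(\{(\sigma,\tau):|W_\sigma-W_\tau|<r\}\big).$$

\begin{lemma}\label{tilt}
Fix $\theta\in(0,1/6)$ and a tree for which the conclusions of Proposition \ref{key} and Lemma \ref{modulus} hold. Let $\nu$ be a probability measure on a compact set $E\subset(0,h(\t))$, and set $\nu^*(t)=\sup_a\nu([a-t,a+t])$. For every $\eps>0$ there are a constant $C$ and, on an extension of the probability space, a random finite measure $M$ on $\t(E)$, such that $Q(M=0)\leq\eps$ and
$$Q[{\cal E}_M(r)]\leq C\Big(\sup_{0<t\leq1}\frac{\nu^*(t)}{v(t)}\Big(1\wedge\frac r{\omega(t)}\Big)^k\Big)^{1-6\theta}\qquad\hbox{for all }r>0.$$
\end{lemma}

\proof {\it Step 1. The reference measure.} Set $\kappa=\int\nu(da)\mu^a$ and $K=2/\theta$. For two vertices $\sigma,\tau$, write $d=d(\sigma,\tau)$ and
$$d_\sigma=|\sigma|-|\sigma\wedge\tau|\ ,\quad d_\tau=|\tau|-|\sigma\wedge\tau|\ ,\quad d_*=d_\sigma\wedge d_\tau\ ,\quad Y=v(Kd_*),$$
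with $v(0)=\infty$. Fix $\sigma$ and a level $b\in E$ with $b\leq|\sigma|$. The set of all $\tau\in\t(b)$ with $d_*\leq x$ has diameter at most $2x$. Proposition \ref{key} therefore gives $\mu^b(Y\geq y)\leq Cy^{-(1-3\theta)}$, and hence $\int Y^\theta\un_{\{Y\geq y\}}d\mu^b\leq Cy^{-(1-4\theta)}$, for every $y>0$. Using the symmetry between $\sigma$ and $\tau$, we obtain for every $t>0$
\begin{align}
\iint Y^\theta\un_{\{Kd_*\leq t\}}\,d\kappa\,d\kappa&\leq C\,v(t)^{-(1-4\theta)},\label{k1}\\
\iint Y^\theta\un_{\{Kd\leq t\}}\,d\kappa\,d\kappa&\leq C\,\nu^*(t)\,v(t)^{-(1-4\theta)}.\label{k2}
\end{align}
For (\ref{k2}) we also used that the levels of $\sigma$ and $\tau$ differ by at most $d$. Since $d_*\leq h(\t)$, the function $Y^\theta$ is bounded away from $0$ and is $\kappa\otimes\kappa$-integrable.

\smallskip
\noindent{\it Step 2. Construction of $M$.} For each $j\geq1$, fix a finite Borel partition of $\t$ into sets of diameter less than $2^{-j}$. Attach to each piece of each partition a vector uniformly distributed in the unit ball of $\R^k$. These vectors are independent of one another and of $W$. Let $V_j(\sigma)$ be the vector of the piece of the $j$-th partition that contains $\sigma$, and set
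$$D_\sigma=\sum_{j\geq1}\frac{V_j(\sigma)}{2j^2}\ ,\qquad\hbox{so that }|D_\sigma|\leq1.$$
Choose $x_0\in(0,\min E)$ with $v(Kx_0)\geq1$, and put $f_N(x)=q(Kx)\un_{[1/N,x_0]}(x)$. For $\sigma\in\t(E)$ and $x\leq|\sigma|$, let $\sigma(x)$ be the ancestor of $\sigma$ at distance $x$. Then $B^\sigma_x=W_\sigma-W_{\sigma(x)}$ is a standard Brownian motion. We define
$$\Lambda_N(\sigma)=\exp\Big(D_\sigma\cdot\int f_N\,dB^\sigma-\frac{|D_\sigma|^2}2\int f_N(x)^2dx\Big)\ ,\qquad M_N(d\sigma)=\Lambda_N(\sigma)\,\kappa(d\sigma).$$
The stochastic integral is defined pathwise by integration by parts, so $\Lambda_N$ is jointly measurable. We have $Q[\Lambda_N(\sigma)]=1$ and
$$Q[\Lambda_N(\sigma)\Lambda_{N'}(\tau)\mid D]=\exp(D_\sigma\cdot D_\tau\;O_{N,N'})\ ,\qquad O_{N,N'}=\int_0^\infty f_N(d_\sigma+x)f_{N'}(d_\tau+x)\,dx.$$
The overlap $O_{N,N'}$ is nonnegative and nondecreasing in $N$ and $N'$. It vanishes if $d_*\geq x_0$. Otherwise it is at most $\int_{d_*}^{x_0}q(Kx)^2dx\leq\theta\log Y$, by (\ref{qprop}). Consequently
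\begin{equation}\label{second}
Q[\Lambda_N(\sigma)\Lambda_{N'}(\tau)\mid D]\leq1+Y^\theta\un_{\{d_*<x_0\}}\leq CY^\theta.
\end{equation}
By dominated convergence, $Q[\langle M_N,\varphi\rangle\langle M_{N'},\varphi\rangle]$ has a finite limit as $N,N'\to\infty$, for every continuous function $\varphi$. So $\langle M_N,\varphi\rangle$ converges in $L^2$. Along a subsequence, $M_N$ converges weakly a.s. to a measure $M$ on the compact set $\t(E)$. The total mass of $M$ has mean $1$. By (\ref{k1}) and (\ref{second}), its variance is at most $Cv(Kx_0)^{-(1-4\theta)}$, where $C$ does not depend on $x_0$. We fix $x_0$ so small that this is at most $\eps$. Then $Q(M=0)\leq\eps$.

\smallskip
\noindent{\it Step 3. The two-point estimate.} Let $\sigma\neq\tau$, say with $d_\sigma\geq d_\tau$. We apply the Cameron--Martin formula conditionally on $D$. Together with (\ref{second}), it gives
$$Q\big[\Lambda_N(\sigma)\Lambda_N(\tau)\un_{\{|W_\sigma-W_\tau|<r\}}\big]\leq CY^\theta\,Q\Big(\Big|W_\sigma-W_\tau+D_\sigma\int_0^{d_\sigma}f_N-D_\tau\int_0^{d_\tau}f_N\Big|<r\Big).$$
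Let $j=j(d)$ be the smallest positive integer such that $2^{-j}\leq d$. The vector $V_j(\sigma)$ does not appear in $D_\tau$. Conditioning on all the other variables, we see that the last probability is at most $(1\wedge(2j^2r/\int_0^{d_\sigma}f_N))^k$. As $N\to\infty$,
$$\int_0^{d_\sigma}f_N\ \uparrow\ K^{-1}\omega(K(d_\sigma\wedge x_0))\geq c\,\omega((Kd)\wedge1),$$
because $d_\sigma\geq d/2$ and $\omega$ is concave. The set defining ${\cal E}_M(r)$ is open, and the diagonal is $\kappa\otimes\kappa$-null. By Fatou's lemma and dominated convergence,
$$Q[{\cal E}_M(r)]\leq C\iint Y^\theta\,j(d)^{2k}\Big(1\wedge\frac r{\omega((Kd)\wedge1)}\Big)^kd\kappa\,d\kappa.$$
We split the integral into the regions $t/2<(Kd)\wedge1\leq t$, where $t=2^{-n}$ and $n\geq0$. On such a region $j(d)^{2k}\leq Cv(t)^\theta$, by (\ref{logv}). We use (\ref{k2}) for $n\geq1$, and the integrability of $Y^\theta$ for $n=0$. This yields
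$$Q[{\cal E}_M(r)]\leq C\sum_{t=2^{-n}}\nu^*(t)\,v(t)^{-(1-5\theta)}\Big(1\wedge\frac r{\omega(t)}\Big)^k
\leq C\sum_{t=2^{-n}}v(t)^{-\theta}\Big(\frac{\nu^*(t)}{v(t)}\Big(1\wedge\frac r{\omega(t)}\Big)^k\Big)^{1-6\theta},$$
since $\nu^*\leq1$. The series $\sum_nv(2^{-n})^{-\theta}$ converges by (\ref{logv}), and the lemma follows. \cq

\subsection{Proofs of the theorems}

\noindent{\bf Proof of Theorem \ref{superH}.} For the upper bound, suppose that $E$ has covers by intervals of lengths $t_i$ for which $\sum_iv(t_i)\omega(t_i)^s$ is arbitrarily small, and let $s'>s$. Once this sum is at most $1$, we have $v(t_i)\leq\omega(t_i)^{-s}$. By Lemmas \ref{cover} and \ref{modulus}, the set $W(\t(I_i))$ is then covered by $Cv(t_i)$ sets of diameter at most $C\omega(t_i)^{s/s'}$. Hence $\dimh W(\t(E))\leq s'$.

For the lower bound, let $0<s<k\wedge\Delta_\omega(E)$. Since intervals can be enlarged, $E$ has positive Hausdorff content for the nondecreasing gauge $f(t)=\inf_{t\leq t'\leq1}v(t')\omega(t')^s$. Frostman's lemma \cite[Chapter II, Theorem 1]{Car} provides a probability measure $\nu$ on $E$ such that $\nu(I)\leq Cf(|I|)$ for all intervals of length at most $1$. (If $f(0+)>0$, a Dirac mass will do.) Thus $\nu^*(t)\leq Cv(t)\omega(t)^s$. As $s<k$, Lemma \ref{tilt} gives $Q[{\cal E}_M(r)]\leq Cr^{s(1-6\theta)}$. The image of $M$ under $W$ therefore has finite Riesz energies of all orders less than $s(1-6\theta)$, a.s. On $\{M\neq0\}$ this implies $\dimh W(\t(E))\geq s(1-6\theta)$. Since $\eps$, $\theta$ and $s$ are arbitrary, the proof is complete. \cq

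\noindent{\bf Proof of Theorem \ref{superP}.} Let $\ell$ denote the upper limit in the statement. By Lemmas \ref{cover} and \ref{modulus}, for all $r,t\in(0,1]$,
$$\n(R,r)\leq C\,\frac{v(t)}t\Big(1\vee\frac{\omega(t)}r\Big)^k\big(\log(2+v(t))\big)^{k/2}.$$
Choose $t$ that achieves the infimum $\Phi(r)$ within a factor $2$. Then $v(t)\leq2\Phi(r)\leq Cr^{-k}$, so the logarithmic factor is negligible. Hence $\dimu R\leq\ell$.

Next apply Lemma \ref{tilt} with $\nu$ uniform on a compact subinterval of $(0,h(\t))$. We get $Q[{\cal E}_M(r)]\leq C\Phi(r)^{-(1-6\theta)}$. Let $(r_n)$ be a sequence along which the upper limit $\ell$ is attained. By Fatou's lemma, $\liminf_n\Phi(r_n)^{1-6\theta}{\cal E}_M(r_n)<\infty$ a.s. The Cauchy--Schwarz inequality gives $M(\t)^2\leq\n(R,r/2)\,{\cal E}_M(r)$. Thus $\dimu R\geq(1-6\theta)\ell$ on $\{M\neq0\}$, and it follows that $\dimu R=\ell$, $\N_0$ a.e.

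By (T2) and the independence of the increments of $W$, we also have $\dimu W(\t')=\ell$ for every subtree $\t'$ originating from a positive rational level. Let $(A_i)$ be a countable cover of $R$ by closed sets. By Baire's theorem, some $W^{-1}(A_i)$ has nonempty interior, and this interior contains a leaf $\sigma$. The subtrees containing $\sigma$ and originating from rational levels that increase to $|\sigma|$ are compact, and they decrease to $\{\sigma\}$. So one of them is contained in $W^{-1}(A_i)$. Therefore $\dimu A_i\geq\ell$, and $\dimp R\geq\ell$. \cq

\subsection{Examples and an open problem}

Our first example disproves the conjecture of \cite{DD}.

\begin{corollary}
Let $\psi$ be given by (\ref{family}) with $\eta=3/2$ and $\lambda_n=2^{2^n}$. Then $\gamma=4/3$, and for every $k\geq7$, $\N_0$ a.e.,
$$\dimp R=8-\frac8{k-2}<k\wedge\frac{2\gamma}{\gamma-1}.$$
\end{corollary}

\proof By (\ref{shape}), $\wt\psi(\lambda_n^y)\asymp\lambda_n^{(1/2)\vee(y-1)}$ for $y\in[1,2]$. Hence $\gamma=4/3$ and $2\gamma/(\gamma-1)=8$. Put $t=F(\lambda)$ in the definition of $\Phi$. Only values $\lambda\leq Cr^{-k}$ matter. Since $\gamma>1$, both $t$ and $\omega(t)^2$ equal $1/\wt\psi(\lambda)$ up to powers of $\log\lambda$. Thus
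$$\Phi(r)=r^{o(1)}\inf_{\lambda\geq\lambda_1}\psi(\lambda)\Big(1\vee\frac1{r^2\wt\psi(\lambda)}\Big)^{k/2}.$$
Write $r=\lambda_n^{-x/4}$ with $x\in[1,2]$, and let $\lambda^*=\lambda_n^{1+x/2}$, so that $\wt\psi(\lambda^*)\asymp r^{-2}$. The following statements hold up to constant factors. The expression to be minimized increases for $\lambda\geq\lambda^*$. For $\lambda\leq\lambda^*$ it equals $r^{-k}\lambda\wt\psi(\lambda)^{1-k/2}$. This increases where $\wt\psi$ is constant and decreases where $\wt\psi$ is linear. Its value at $\lambda_m$ is $r^{-k}\lambda_m^{(6-k)/4}$, which decreases with $m$. The infimum is therefore attained at $\lambda_n$ or at $\lambda^*$, and
$$\frac{\log\Phi(r)}{\log(1/r)}=\frac{(6+k(x-1))\wedge(4+4x)}x+o(1).$$
The maximum over $x\in[1,2]$ is reached at $x=(k-2)/(k-4)$, and it equals $8-8/(k-2)$. \cq

Our second example shows that Brownian motion may do more than double the Hausdorff dimension of the tree. Take $\xi=(\eta-1)/2$ in the proof of Proposition \ref{example}, so that $\dimh\t=2/(\eta-1)$. By (\ref{shape}),
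$$\int_{\lambda_n}^{\lambda_{n+1}}\frac{du}{\sqrt{u\psi(u)}}\asymp\frac{\log\lambda_{n+1}}{\lambda_n^{(\eta-1)/2}}=\frac1{\log\lambda_n},$$
so (\ref{sheu}) holds. Distinguishing the same two ranges of $\lambda$ as in that proof, we get $\omega(F(\lambda))\geq c/\log\lambda$ for large $\lambda$. Hence $v(t)\omega(t)^s\to\infty$ as $t\to0$, for every $s$. By Theorem \ref{superH}, $\dimh\supp{\cal Z}_a=k$ a.e. on $\{h(\t)>a\}$, however large $k$ is.

In contrast with Theorem \ref{main}, the exceptional null set in Theorem \ref{superH} depends on $E$. We do not know whether that theorem holds simultaneously for all time sets, for general $\psi$ and $k$.

\end{document}
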